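# The Chang–Wilson–Wolff theorem without kernel regularity or doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Duong, Wu and Yan proved that a function with bounded $L$-area integral is exponentially square integrable, provided the measure is doubling and the heat kernel of $L$ has Gaussian upper bounds and is Hölder continuous. They asked whether Hölder continuity and doubling can be removed. We remove both, measuring oscillation from $e^{-r\sqrt L}f$, and we bound an endpoint nontangential variation of the Poisson extension in place of $f$. We also show that their original statement, with oscillation measured from the mean, holds for a concave modulus of continuity $\omega$ if and only if $\omega(s)=O((\log(e/s))^{-1/2})$.

## 1. Introduction

### Setting

Let $(X,d)$ be a separable metric space with a Borel measure $\mu$. Let $V(x,r)>0$ be a Borel function, nondecreasing in $r$, such that
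$$\mu(B(x,r))\le V(x,r),\qquad V(x,2r)\le D\,V(y,r)\ \text{ whenever } d(x,y)\le r. \tag{V}$$
This is the upper doubling condition of non-homogeneous analysis [H]. We do not assume that $X$ is geometrically doubling. The *doubling case* is the case $V(x,r)=\mu(B(x,r))$.

Our standing hypotheses on the operator are the following.

**(H1)** $L$ is nonnegative and self-adjoint on $L^2(\mu)$.

**(H2)** $e^{-tL}$ has a kernel with $|p_t(x,y)|\le C_0V(x,\sqrt t)^{-1}e^{-d(x,y)^2/(c_0t)}$.

Theorem 3 will also use a continuity condition.

**(H$_\omega$)** $|p_t(x,y)-p_t(x',y)|\le C\,\omega\big(d(x,x')/\sqrt t\big)\,V(y,\sqrt t)^{-1}$ whenever $d(x,x')\le\sqrt t$.

For $f\in L^2$ put
$$u_t=e^{-t\sqrt L}f,\qquad F_t=t\sqrt L\,u_t,\qquad E_t=t^2Lu_t,$$
and define
$$S_\alpha f(x)^2=\int_0^\infty\!\!\int_{B(x,\alpha t)}|E_t(y)|^2\frac{d\mu(y)\,dt}{V(y,t)\,t},\qquad 
A_\alpha(x;a,b)^2=\int_a^b\!\!\int_{B(x,\alpha t)}|F_t(y)|^2\frac{d\mu(y)\,dt}{V(y,t)\,t}.$$
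Write $A_\alpha f=A_\alpha(\cdot\,;0,\infty)$. Since $V(y,t)\asymp V(x,t)$ on the cone, in the doubling case $S_\alpha$ is pointwise comparable to the square function of [CDWY].

### Previous results

Chang, Wilson and Wolff [CWW] proved that a function on $\mathbb R^n$ with bounded area integral is locally exponentially square integrable. Bañuelos and Moore [BM] proved the corresponding sharp estimate for the nontangential maximal function.

Chen, Duong, Wu and Yan [CDWY, Theorem A] proved
$$\sup_B\frac1{\mu(B)}\int_B\exp\Big(c\frac{|f-f_B|^2}{\|S_\alpha f\|_\infty^2}\Big)d\mu\le C \tag{1.1}$$
in the doubling case with $\mu(X)=\infty$, under (H1), (H2) and (H$_\omega$) with $\omega(s)=s^\theta$. They deduced $\|f\|_p\le C\sqrt p\,\|S_\alpha f\|_p$ and a two-weight inequality (their Theorems B(i) and C). At the end of their Section 4 they ask for an extension to non-homogeneous spaces, and whether Hölder continuity can be dropped.

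Later work includes the following.

- Wu and Yan [WY] treated dyadic square functions on doubling spaces, and manifolds of nonnegative Ricci curvature. Wu's further results for operators, described in [LW1, §1], again assume Hölder continuity.
- Li, Pipher and Wu [LPW] proved one- and multi-parameter Hoeffding inequalities on doubling spaces, for almost orthogonal atoms that are constant on dyadic children.
- Han, Li, Wick and Wu [HLWW] proved Euclidean and flag versions in which the area integral need only be bounded on the cube considered.
- Li and Wu [LW2] showed that the order $\sqrt p$ fails at aperture zero, even for the Laplacian.

To my knowledge, every earlier exponential-square estimate for the area function of an operator uses doubling and kernel regularity. Without regularity, the John–Nirenberg inequality of Duong and Yan [DY] reaches only the first power in the exponential.

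### New results

Write $|g|_{x,r}=\|g\|_{L^\infty(B(x,r))}$. Fix $0<\beta<\alpha$. For $0<t<t'$ put $\Delta(x;t,t')=|u_t-u_{t'}|_{x,\beta t}$, and define
$$W(x;a,b)=\sup\ \frac1{\sqrt N}\sum_{i=1}^N\Delta(x;t_{i-1},t_i),\qquad Wf=W(\cdot\,;0,\infty).$$
The supremum is over all $N\ge1$ and all chains $0<t_0<\dots<t_N<\infty$ in $[a,b]$. An empty supremum is $0$.

Taking $N=1$ shows that, almost everywhere,
$$|f-u_r|\le W(\cdot\,;0,r),\qquad |f-\Pi f|\le Wf,$$
where $\Pi$ is the orthogonal projection onto $\ker L$. If $\mu(X)=\infty$, then $\Pi=0$ by (H2).

If $N_\lambda$ is the largest number of non-overlapping intervals on which $\Delta>\lambda$, then $\sup_\lambda\lambda N_\lambda^{1/2}\le\sqrt2\,W$. Thus $W$ also dominates the nontangential $q$-variation for every $q>2$, up to a constant depending on $q$.

Unless stated otherwise, constants depend only on $D,C_0,c_0,\alpha,\beta$.

**Theorem 1.** *Assume (V), (H1) and (H2), and let $f\in L^2$.*

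*(a) If $B$ is a ball of radius $r$, $\sigma>0$, and $A_\alpha(\cdot\,;0,2r)\le\sigma$ a.e. on $B$, then*
$$\int_B\exp\big(c\,W(x;0,r)^2/\sigma^2\big)\,d\mu(x)\le C\mu(2B).$$
*In particular,*
$$\int_B\exp\Big(c\,\frac{|f-e^{-r\sqrt L}f|^2}{\|S_\alpha f\|^2_{L^\infty(B)}}\Big)d\mu\le C\mu(2B). \tag{1.2}$$

*(b) For $1\le p<\infty$, $\ \|f-\Pi f\|_p\le\|Wf\|_p\le C\sqrt p\,\|A_\alpha f\|_p$.*

*(c) In the doubling case, let $0<p<q<\infty$, and let $v,w$ be weights such that $\int_Bv\log^{q/2}(e+v/v_B)\,d\mu\le\int_Bw\,d\mu$ for all balls $B$. Then*
$$\int (Wf)^p\,v\,d\mu\le C_{p,q}\int(A_\alpha f)^p\,w\,d\mu .$$

*Parts (b) and (c) also hold with $S_\alpha$ in place of $A_\alpha$.*

The square in the exponential and the order $\sqrt p$ are optimal already for the Laplacian.

By domination by the free heat kernel, Theorem 1 applies to Schrödinger operators with any nonnegative locally integrable potential. It also applies to the Dirichlet Laplacian on an arbitrary open subset of $\mathbb R^n$, with $V(x,r)=c_nr^n$. Lebesgue measure on such a set need not be doubling.

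Theorem 1 follows from a pointwise inequality.

**Theorem 2.** *Assume (V), (H1) and (H2). Let $\rho:X\to[0,\infty)$ be $\Lambda$-Lipschitz, and suppose that $\Omega=\{\rho>0\}$ has finite measure. For each $f\in L^2$ and $\lambda>0$ there is $H:\Omega\to[1,\infty]$ with $\int_\Omega H\,d\mu\le2\mu(\Omega)$ such that*
$$\sum_{i=1}^N\Delta(x;t_{i-1},t_i)\le C\Big[\frac{A_\alpha(x;t_0/2,2\rho(x))^2}{\lambda}+\lambda\big(N+\log H(x)\big)\Big]$$
*for all $x\in\Omega$ and all chains $0<t_0<\dots<t_N\le\rho(x)$. Here $C$ also depends on $\Lambda$.*

The last theorem shows that the centering in (1.2) cannot in general be replaced by $f_B$. It gives the exact regularity needed for (1.1).

**Theorem 3.** *Let $\omega$ be concave and nondecreasing on $[0,1]$, with $\omega(0)=0$ and $\omega(1)=1$.*

*(a) Suppose $\omega(s)=O((\log(e/s))^{-1/2})$. Then (1.1) holds for every operator satisfying (H1), (H2) and (H$_\omega$) on a doubling space of infinite measure, with constants depending also on (H$_\omega$). One may replace $\|S_\alpha f\|_\infty$ by $\|S_\alpha f\|_{L^\infty(B)}$.*

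*(b) Otherwise there is an operator on $L^2(\mathbb R)$ satisfying (H1), (H2) and (H$_\omega$) for which even $\|f\|_{\rm BMO}\le C\|S_\alpha f\|_\infty$ fails, for every $\alpha>0$.*

### Method

From [CDWY] we take the idea of discarding large coefficients and cutting the remainder into layers of unit square function. There, Hölder continuity is used to pass from one layer to the next. Here we use a binary tree of Lipschitz stopping heights, which needs neither dyadic cubes nor continuity.

Identity (3.5) below is an operator version of a Euclidean reproducing identity; compare [LW2, (2.7)]. The summation over level sets in Section 4 follows Wilson [Wi, Theorem 11.3].

## 2. A stopping-time inequality

This section uses only that $X$ is separable and that $\mu$ is finite on balls.

The map $(g,x,r)\mapsto|g|_{x,r}$ is lower semicontinuous on $L^2\times X\times(0,\infty)$. This gives the measurability needed below, and Minkowski's inequality for $|\cdot|_{x,r}$ applied to $L^2$-valued integrals. Using a countable base of balls, we also have
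$$|g(x)|\le\inf_{r>0}|g|_{x,r}\quad\text{for a.e. }x. \tag{2.1}$$

**Lemma 2.1.** *Let $a:X\times(0,\infty)\to[0,\infty]$ satisfy $a(x',t')\ge a(x,t)$ whenever $d(x,x')\le\gamma(t-t')$. Suppose that $a(x,t)\to0$ as $t\to\infty$. For $k>0$ put $\tau(x)=\sup\{t:a(x,t)>k\}$. Then $\tau$ is finite and $1/\gamma$-Lipschitz. Moreover, $a(x,t)>k$ for $t<\tau(x)$, and $a(x,t)\le k$ for $t>\tau(x)$.*

*Proof.* The function $a(x,\cdot)$ is nonincreasing and tends to $0$. If $a(x,t)>k$, the hypothesis gives $\tau(x')\ge t-d(x,x')/\gamma$. ∎

Let $\mathcal H=L^2(X\times(0,\infty),d\mu\,ds/s)$, and write $G_s=G(\cdot,s)$. Let $(\Psi_s)_{s>0}$ be a strongly continuous family of bounded operators on $L^2$. For $G\in\mathcal H$ put
$$I_G(t,t')=\int_t^{t'}\Psi_sG_s\frac{ds}s,\qquad \Delta_G(x;t,t')=|I_G(t,t')|_{x,\beta t}.$$
Since the balls $B(x,\beta t)$ increase with $t$,
$$\Delta_G(x;t,t'')\le\Delta_G(x;t,t')+\Delta_G(x;t',t'')\qquad(t<t'<t''). \tag{2.2}$$
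The same inequality holds for $\Delta$.

Assume that there are $\delta,C_1,M>0$ with the following two properties.

**(P1)** $|\Psi_sg|_{x,r}\le C_1|g|_{x,r+\delta s}$ for all $g\in L^2$, $x\in X$ and $r,s>0$.

**(P2)** If $G\in\mathcal H$ and $|G|\le1$, then the open set
$$O_G=\Big\{x:\sup_{0<t<t'}|I_G(t,t')|_{x,(\beta+3\delta)t}>M\Big\}$$
satisfies $\mu(O_G)\le\frac1{10}\|G\|_{\mathcal H}^2$.

**Proposition 2.2.** *Let $F\in\mathcal H$ be arbitrary. Let $\rho\ge0$ be $(8\delta)^{-1}$-Lipschitz, with $\Omega=\{\rho>0\}$ of finite measure. Put*
$$\mathcal E(x,t)=\int_t^{4\rho(x)/3}|F_s|^2_{x,(\beta+2\delta)s}\frac{ds}s .$$
*There is $H:\Omega\to[1,\infty]$ with $\int_\Omega H\,d\mu\le2\mu(\Omega)$ such that*
$$\sum_{i=1}^N\Delta_F(x;t_{i-1},t_i)\le C\big(N+\log H(x)+\mathcal E(x,t_0)\big)$$
*whenever $0<t_0<\dots<t_N\le\rho(x)$. Here $C$ depends only on $C_1$, $M$ and $\beta/\delta$.*

*Proof.* **Step 1: large values.** Let $G=F1_{\{|F|\le1\}}$. Since $|F-G|\le|F|^2$, (P1) gives
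$$\sum_i\Delta_{F-G}(x;t_{i-1},t_i)\le C_1\mathcal E(x,t_0).$$
It remains to treat $G$.

**Step 2: layers.** Put $\tilde G(y,s)=G(y,s)1_{\{s<\rho(y)\}}$ and
$$a(x,t)=\int_t^\infty|\tilde G_s|^2_{x,2\delta(s-t)}\frac{ds}s .$$
If $s\ge4\rho(x)/3$ and $d(x,y)<2\delta s$, then $\rho(y)\le\rho(x)+s/4\le s$. So the integrand vanishes for such $s$. Hence $a$ is finite, and $a(x,t)\le\mathcal E(x,t)$ for $t\le\rho(x)$.

Lemma 2.1 applies with $\gamma=2\delta$. Let $\tau_k$ be the function it gives at the integer level $k\ge1$, and put $\tau_0=\infty$.

By (2.1) and Fubini's theorem, for a.e. $y$ and all $t,t'$ with $\tau_{k+1}(y)<t<t'<\tau_k(y)$,
$$\int_t^{t'}|\tilde G(y,s)|^2\frac{ds}s\le\int_t^{t'}|\tilde G_s|^2_{y,2\delta(s-t)}\frac{ds}s\le a(y,t)-a(y,t')\le1 .$$
Therefore
$$\int_{\tau_{k+1}(y)}^{\tau_k(y)}|\tilde G(y,s)|^2\frac{ds}s\le1\qquad\text{for a.e. }y\text{ and all }k\ge0. \tag{2.3}$$

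**Step 3: the tree.** For a finite word $\mathbf w$ in two letters $\mathsf J,\mathsf K$, let $j(\mathbf w)$ and $k(\mathbf w)$ count the occurrences of each letter. We construct $(2\delta)^{-1}$-Lipschitz functions $\rho_{\mathbf w}$ such that, with $\Omega_{\mathbf w}=\{\rho_{\mathbf w}>0\}$,
$$0\le\rho_{\mathbf w}\le\min(\rho,\tau_{k(\mathbf w)}),\qquad \mu(\Omega_{\mathbf w})\le10^{-j(\mathbf w)}\mu(\Omega). \tag{2.4}$$

Start with $\rho_\emptyset=\rho$. Given $\rho_{\mathbf w}$, define
$$\rho_{\mathbf w\mathsf K}=\min(\rho_{\mathbf w},\tau_{k(\mathbf w)+1}),\qquad 
G^{\mathbf w}(y,s)=G(y,s)1_{\{\rho_{\mathbf w\mathsf K}(y)<s<\rho_{\mathbf w}(y)\}},$$
$$\rho_{\mathbf w\mathsf J}=\min\big(\rho_{\mathbf w},\ (2\delta)^{-1}\operatorname{dist}(\cdot,X\setminus O_{G^{\mathbf w}})\big).$$
By (2.3), $\|G^{\mathbf w}\|_{\mathcal H}^2\le\mu(\Omega_{\mathbf w})$. Since $\Omega_{\mathbf w\mathsf J}\subset O_{G^{\mathbf w}}$ and $\Omega_{\mathbf w\mathsf K}\subset\Omega_{\mathbf w}$, (P2) shows that (2.4) passes to both children.

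Put $K=2+\beta/\delta$ and $M'=M+C_1\log(2K)$. We claim that, for $t>0$,
$$\max(\rho_{\mathbf w\mathsf J}(x),\rho_{\mathbf w\mathsf K}(x))\le t<t'\le\rho_{\mathbf w}(x)\quad\Longrightarrow\quad\Delta_G(x;t,t')\le M'. \tag{2.5}$$

Since $\rho_{\mathbf w\mathsf J}(x)\le t<\rho_{\mathbf w}(x)$, there is $x'\notin O_{G^{\mathbf w}}$ with $d(x,x')<3\delta t$. Hence $\Delta_{G^{\mathbf w}}(x;t,t')\le M$.

By (P1),
$$\Delta_{G-G^{\mathbf w}}(x;t,t')\le C_1\int_t^{t'}|G_s-G^{\mathbf w}_s|_{x,\beta t+\delta s}\frac{ds}s .$$
The integrand is at most $1$. It vanishes when $Kt\le s\le t'/2$, because then every $y\in B(x,\beta t+\delta s)$ satisfies
$$\rho_{\mathbf w\mathsf K}(y)<t+\frac{\beta t}{2\delta}+\frac s2\le s,\qquad 
\rho_{\mathbf w}(y)>t'-\frac{\beta t}{2\delta}-\frac s2\ge t'-s\ge s .$$
The integral is thus at most $\log(2K)$, which proves (2.5).

**Step 4: counting.** Define
$$H=\sum_{\mathbf w}e^{\,j(\mathbf w)-2k(\mathbf w)}1_{\Omega_{\mathbf w}} .$$
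The empty word gives $H\ge1$ on $\Omega$. By (2.4),
$$\int H\,d\mu\le\sum_{m\ge0}\Big(\frac e{10}+e^{-2}\Big)^m\mu(\Omega)\le2\mu(\Omega).$$

Fix $x\in\Omega$ with $H(x)<\infty$, and a chain as in the statement. Let $\mathbf w_0=\emptyset$, and let $\mathbf w_{m+1}$ be a child of $\mathbf w_m$ whose function has the larger value at $x$. Put $r_m=\rho_{\mathbf w_m}(x)$.

Suppose $r_m>t_0$. Then $k(\mathbf w_m)\le a(x,t_0)$, by (2.4) and Lemma 2.1. Also $j(\mathbf w_m)-2k(\mathbf w_m)\le\log H(x)$, because $x\in\Omega_{\mathbf w_m}$. So
$$m=j(\mathbf w_m)+k(\mathbf w_m)\le\log H(x)+3\mathcal E(x,t_0).$$

In particular there is a last $m$ with $r_m>t_0$. Insert into the chain those of $r_1,\dots,r_m$ that lie in $(t_0,t_N)$. This produces at most $N+m$ intervals, each contained in some $[r_{l+1},r_l]$. By (2.2) and (2.5),
$$\sum_i\Delta_G(x;t_{i-1},t_i)\le M'(N+m).$$
Together with Step 1, this proves the proposition. ∎

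## 3. Proof of Theorem 2

Put $n=\log_2D$. Condition (V) gives $V(x,R)\le C(R/r)^nV(x,r)$ for $R\ge r$. It also gives
$$V(y,r)\le C\Big(1+\frac{d(x,y)}r\Big)^nV(x,r),\qquad \int e^{-\varepsilon d(x,y)^2/r^2}d\mu(y)\le C_\varepsilon V(x,r), \tag{3.1}$$
the second bound by summing over annuli.

By (H2), (3.1) and Schur's test, for Borel sets $U,U'$,
$$\|1_Ue^{-tL}1_{U'}\|_{2\to2}\le Ce^{-d(U,U')^2/(2c_0t)}.$$
For a nonnegative self-adjoint operator, this estimate implies finite propagation speed, with no doubling assumption ([Si, Theorem 2]; see also [CS, §3]). That is, there is $\kappa=\kappa(c_0)>0$ such that
$$1_U\cos(s\sqrt L)1_{U'}=0\quad\text{if }\kappa|s|<d(U,U'). \tag{3.2}$$

Let $\mathcal S_\delta$ be the class of functions $\varphi(z)=\int\chi(\xi)\cos(\xi z)\,d\xi$ with $\chi\in C_c^\infty(-\delta/\kappa,\delta/\kappa)$ even. If $\varphi\in\mathcal S_\delta$, then $z^2\varphi$, $\varphi''$ and $\varphi'/z$ belong to $\mathcal S_\delta$. So does $\varphi/z^2$ if $\varphi(0)=0$. These facts follow from the Paley–Wiener theorem.

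**Lemma 3.1.** *For $\varphi\in\mathcal S_\delta$, $g\in L^2$, $x\in X$ and $r,t>0$,*
$$|\varphi(t\sqrt L)g|_{x,r}\le C_\varphi(1+r/t)^{n/2}\,V(x,t)^{-1/2}\|g\|_{L^2(B(x,r+\delta t))}, \tag{3.3}$$
$$|\varphi(t\sqrt L)g|_{x,r}\le C_\varphi|g|_{x,r+\delta t}. \tag{3.4}$$
*One can take $C_\varphi=C_\delta\sup_z(1+z^2)^m|\varphi(z)|$, for a fixed $m>n/4$.*

*Proof.* By (H2), (3.1) and Cauchy–Schwarz,
$$\|V(\cdot,t)^{1/2}e^{-st^2L}\|_{2\to\infty}\le C(1+1/s)^{n/4}.$$
Integrating against $s^{m-1}e^{-s}ds$ gives $\|V(\cdot,t)^{1/2}(1+t^2L)^{-m}\|_{2\to\infty}\le C$. By the spectral theorem, $\|V(\cdot,t)^{1/2}\varphi(t\sqrt L)\|_{2\to\infty}\le C_\varphi$.

By (3.2), replacing $g$ with $g1_{B(x,r+\delta t)}$ does not change $\varphi(t\sqrt L)g$ on $B(x,r)$. Now (3.1) gives (3.3).

Applying (3.3) to countably many balls of radius $t$ covering $X$, and using (V), we get $\|\varphi(t\sqrt L)g\|_\infty\le C_\varphi\|g\|_\infty$. The same localization gives (3.4). ∎

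**Lemma 3.2.** *Let $0<\gamma<\alpha$, and let $U$ be $F$ or $E$. With constants depending also on $\gamma$,*
$$|U_t|_{x,\gamma t}^2+|t\sqrt L\,U_t|_{x,\gamma t}^2\le C\int_{t/2}^{3t/2}\!\!\int_{B(x,\alpha s)}|U_s(y)|^2\frac{d\mu(y)\,ds}{V(y,s)\,s},$$
*and $A_\gamma f\le CS_\alpha f$ everywhere.*

*Proof.* Choose $\eta\in(0,1/2)$ with $\gamma+\kappa\eta\le\alpha(1-\eta)$. Take a radial $\chi\in C_c^\infty(\mathbb R^2)$ of integral $1$, supported in the open disc of radius $\eta$. Put
$$k_\theta(z)=\int\chi(\xi,\theta)\cos(\xi z)\,d\xi .$$
The function $\cos(\xi z)e^{-\theta z}$ is harmonic in $(\xi,\theta)$. The mean value property and an integration by parts give
$$\int k_\theta(z)e^{-\theta z}d\theta=1,\qquad\int\partial_\theta k_\theta(z)e^{-\theta z}d\theta=z .$$
Hence, with $l=1$ for $F$ and $l=2$ for $E$,
$$U_t=\int_{-\eta}^{\eta}(1+\theta)^{-l}k_\theta(t\sqrt L)\,U_{(1+\theta)t}\,d\theta .$$
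The same formula with $\partial_\theta k_\theta$ represents $t\sqrt L\,U_t$. Both $k_\theta$ and $\partial_\theta k_\theta$ lie in $\mathcal S_{\kappa\eta}$, with uniform constants. So (3.3) and Cauchy–Schwarz prove the first assertion.

Next, $F_t=\int_1^\infty E_{\theta t}\,\theta^{-2}d\theta$. Thus $|F_t|_{x,\gamma t}\le\int_1^\infty|E_{\theta t}|_{x,\gamma\theta t}\,\theta^{-2}d\theta$. By (V), Minkowski's inequality and the first assertion,
$$A_\gamma f(x)^2\le C\int_0^\infty|F_t|^2_{x,\gamma t}\frac{dt}t\le C\int_0^\infty|E_t|_{x,\gamma t}^2\frac{dt}t\le CS_\alpha f(x)^2 .\qquad∎$$

We now prove Theorem 2. Replacing $f$ by $f/\lambda$, we may assume $\lambda=1$. Let
$$\delta=\min\{(\alpha-\beta)/4,\ 1/(8\Lambda)\}.$$
Choose a real $\Phi\in\mathcal S_\delta$ with $\Phi(0)=\Phi''(0)=1$. This is possible because it prescribes two independent moments of $\chi$. Put
$$\psi=\Phi-\Phi'',\qquad\Theta(z)=\Phi'(z)/z,\qquad\Psi_s=\psi(s\sqrt L),\qquad Q_t=\int_0^1\theta\,\Theta(\theta t\sqrt L)\,d\theta .$$
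Then $\psi(0)=0$ and $\Phi(t\sqrt L)-1=t^2LQ_t$. The operators $\Psi_t$ and $Q_t$ satisfy (3.4). In particular (P1) holds.

**Verification of (P2).** Let $G\in\mathcal H$ with $|G|\le1$. Since $\int_0^\infty\psi(z)^2dz/z<\infty$, duality and the spectral theorem show that $h=I_G(0,\infty)$ converges in $L^2$, with $\|h\|_2\le C\|G\|_{\mathcal H}$.

We have
$$\Phi(t\sqrt L)\Psi_s=(s/t)^2\,(z^2\Phi)(t\sqrt L)\,(\psi/z^2)(s\sqrt L),$$
$$(\Phi(t\sqrt L)-1)\Psi_s=(t/s)^2\,Q_t\,(z^2\psi)(s\sqrt L).$$
Use the first identity for $s<t$ and the second for $s>t$. By (3.4),
$$\|\Phi(t\sqrt L)h-I_G(t,\infty)\|_\infty\le C\qquad\text{for all }t>0.$$
Apply this at $t$ and at $t'$, and then use (3.3). We obtain
$$|I_G(t,t')|_{x,(\beta+3\delta)t}\le C+C\big(\mathcal M(|h|^2)(x)\big)^{1/2},\qquad
\mathcal Mg(x):=\sup_{r>0}\frac1{V(x,r)}\int_{B(x,r)}|g|\,d\mu .$$

The operator $\mathcal M$ is of weak type $(1,1)$. To see this, apply the $5r$-covering lemma to balls of radius at most $R$, use $\mu(B(x,5r))\le D^3V(x,r)$, and let $R\to\infty$. Hence (P2) holds for a sufficiently large $M$.

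**Comparison with $u$.** The derivative of $(\Phi(z)+\Phi'(z))e^{-z}$ is $-\psi(z)e^{-z}$. So $\tilde u_t=(\Phi+\Phi')(t\sqrt L)u_t$ satisfies
$$\tilde u_t-\tilde u_{t'}=I_F(t,t'). \tag{3.5}$$
The difference $Y_t=\tilde u_t-u_t$ satisfies
$$Y_t=Q_tE_t+\Theta(t\sqrt L)F_t,\qquad t\partial_tY_t=F_t-\Psi_tF_t .$$
Fix $x$ and put $b(s)=|F_s|_{x,(\beta+2\delta)s}+|E_s|_{x,(\beta+2\delta)s}$. By (3.4),
$$|Y_s|_{x,\beta s}+|s\partial_sY_s|_{x,\beta s}\le Cb(s). \tag{3.6}$$

It follows that
$$|Y_t-Y_{t'}|_{x,\beta t}\le C\Big(\int_t^{t'}b(s)^2\frac{ds}s\Big)^{1/2}\le C\Big(1+\int_t^{t'}b(s)^2\frac{ds}s\Big). \tag{3.7}$$
Indeed, if $t'\le2t$, integrate the derivative and use Cauchy–Schwarz. If $t'>2t$, write $Y_t=Y_s-\int_t^s\partial_rY_r\,dr$ and average over $s\in[t,2t]$. Then bound $Y_{t'}$ in the same way, using $s\in[t'/2,t']$. All heights involved are at least $t$, so (3.6) applies on $B(x,\beta t)$.

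Finally, $u_t-u_{t'}=I_F(t,t')-(Y_t-Y_{t'})$. Proposition 2.2 and (3.7) give
$$\sum_{i=1}^N\Delta(x;t_{i-1},t_i)\le C\Big(N+\log H(x)+\int_{t_0}^{4\rho(x)/3}b(s)^2\frac{ds}s\Big).$$
By Lemma 3.2 with $U=F$ and $\gamma=\beta+2\delta$, the integral is at most $CA_\alpha(x;t_0/2,2\rho(x))^2$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

**Corollary 4.1.** *Let $\rho,\Omega$ be as in Theorem 2, and let $\sigma>0$ and $s\ge1$. For all $x\in\Omega$ outside a set of measure at most $4e^{-s^2}\mu(\Omega)$, and all $0\le t\le\rho(x)$,*
$$A_\alpha(x;t/2,2\rho(x))\le\sigma\quad\Longrightarrow\quad W(x;t,\rho(x))\le Cs\sigma .$$

*Proof.* For each $N\ge1$, apply Theorem 2 with $\lambda=\sigma/(s\sqrt N)$ to obtain a function $H_N$. The union of the sets $\{\log H_N>s^2N\}$ has measure at most
$$2\sum_{N\ge1}e^{-s^2N}\mu(\Omega)\le4e^{-s^2}\mu(\Omega).$$
Outside this union, and under the stated hypothesis, every chain of $N$ steps in $[t,\rho(x)]$ has sum at most $3Cs\sigma\sqrt N$. ∎

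It suffices to prove the assertions of Theorem 1 that involve $A_\alpha$. Those involving $S_\alpha$ then follow by applying them at an aperture $\gamma\in(\beta,\alpha)$ and using Lemma 3.2.

**Proof of (a).** For $B=B(x_0,r)$ take
$$\rho=\min\{r,(2r-d(\cdot,x_0))_+\}. \tag{4.1}$$
Then $\rho=r$ on $B$, and $\Omega=2B$. Corollary 4.1 gives
$$\mu\{x\in B:W(x;0,r)>Cs\sigma\}\le4e^{-s^2}\mu(2B)\qquad(s\ge1).$$
Integrating in $s$ proves (a).

**A decomposition for (b) and (c).** Put
$$a(x,t)=\iint_{d(x,y)<\alpha(s-t)}|F_s(y)|^2\frac{d\mu(y)\,ds}{V(y,s)\,s}.$$
Since $a(x,t)\le CV(x,t)^{-1}\int_t^\infty\|F_s\|_2^2\,ds/s\to0$ as $t\to\infty$, Lemma 2.1 applies with aperture $\alpha$. Let $\tau_j$ be the resulting function at level $4^j$, for $j\in\mathbb Z$.

Put $\gamma=(\alpha+\beta)/2$ and $\rho_j=2\alpha\tau_j/(\alpha-\gamma)$. Each $\rho_j$ is $\Lambda$-Lipschitz with $\Lambda=2/(\alpha-\gamma)$, and
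$$\Omega_j:=\{\rho_j>0\}=\{A_\alpha f>2^j\}.$$
By Fubini's theorem $A_\alpha f\in L^2$. So $\mu(\Omega_j)<\infty$, and $A_\alpha f<\infty$ a.e.

If $s>\rho_{j+1}(x)/2$, then $\gamma s<\alpha(s-\tau_{j+1}(x))$. Letting $t\downarrow\tau_{j+1}(x)$ in $a(x,t)\le4^{j+1}$ therefore gives
$$A_\gamma(x;\rho_{j+1}(x)/2,\infty)\le2^{j+1}. \tag{4.2}$$

Let $W_j(x)=W(x;\rho_{j+1}(x),\rho_j(x))$, which vanishes off $\Omega_j$. We claim that $Wf(x)\le\sum_jW_j(x)$ whenever $A_\alpha f(x)<\infty$.

At such a point $\rho_j(x)=0$ for large $j$. Splitting a chain of $N$ steps at one height produces two chains of at most $N$ steps each. So $W$ is subadditive over adjacent intervals, and for $0<t<t'<\infty$,
$$W(x;t,t')\le\sum_{j\ge J}W_j(x)+\int_{[t,t']\cap[\rho_J(x),\infty)}|F_s|_{x,\beta s}\frac{ds}s .$$
The integrand is bounded on $[t,t']$ by Lemma 3.2. By (4.2) it vanishes for a.e. $s>\sup_j\rho_j(x)$. Letting $J\to-\infty$ proves the claim.

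Now suppose that measures $\mathfrak v\ll\mu$ and $\mathfrak w$, an exponent $q>p$, and a number $R$ satisfy
$$\mathfrak v(\Omega_j)\le\mathfrak w(\Omega_j),\qquad\int W_j^q\,d\mathfrak v\le(R2^j)^q\,\mathfrak w(\Omega_j)\qquad(j\in\mathbb Z). \tag{4.3}$$
Put $Z_l=\sum_jW_j1_{\Omega_{j+l}\setminus\Omega_{j+l+1}}$ for $l\ge0$, so that $Wf\le\sum_lZ_l$ a.e. Hölder's inequality, first for integrals and then for sums, gives
$$\begin{aligned}\int Z_l^p\,d\mathfrak v&\le R^p\sum_j2^{jp}\,\mathfrak w(\Omega_j)^{p/q}\,\mathfrak w(\Omega_{j+l})^{1-p/q}\\
&\le R^p2^{-lp(1-p/q)}\sum_j2^{jp}\mathfrak w(\Omega_j)\le\frac{R^p\,2^{-lp(1-p/q)}}{1-2^{-p}}\int(A_\alpha f)^p\,d\mathfrak w .\end{aligned} \tag{4.4}$$

**Proof of (b).** Corollary 4.1 at aperture $\gamma$, together with (4.2), gives
$$\mu\{W_j>Cs2^j\}\le4e^{-s^2}\mu(\Omega_j)\qquad(s\ge1).$$
So (4.3) holds with $\mathfrak v=\mathfrak w=\mu$, $q=2p$ and $R=C\sqrt p$. By (4.4), $\|Z_l\|_p\le C\sqrt p\,2^{-l/2}\|A_\alpha f\|_p$. Summing in $l$ proves (b).

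**Proof of (c).** Fix $j$. Take a maximal family of balls $B_i=B(x_i,r_i)$, with $x_i\in\Omega_j$ and $r_i=\rho_j(x_i)/(4\Lambda)$, such that the balls $\frac15B_i$ are disjoint. Since $\rho_j$ is $\Lambda$-Lipschitz and $\mu$ is doubling, the $B_i$ lie in $\Omega_j$, cover it, and have bounded overlap.

The function $\min\{\rho_j,5\Lambda(2r_i-d(\cdot,x_i))_+\}$ equals $\rho_j$ on $B_i$ and vanishes off $2B_i$. Apply Corollary 4.1 to it, again using (4.2). With $g=1+2^{-j}W_j$, we obtain $\int_{B_i}e^{cg^2}d\mu\le C\mu(B_i)$.

For $y\ge0$ we have
$$g^qy\le C_q\big(y\log^{q/2}(e+y)+e^{cg^2}\big),$$
as one sees by comparing $e+y$ with $e^{cg^2/2}$. Taking $y=v/v_{B_i}$ and integrating gives $\int_{B_i}g^qv\,d\mu\le C_q\int_{B_i}w\,d\mu$.

Summing over $i$ proves (4.3) with $\mathfrak v=v\mu$, $\mathfrak w=C_qw\mu$ and $R=1$. Now sum (4.4) in $l$, using Minkowski's inequality if $p\ge1$ and $(\sum Z_l)^p\le\sum Z_l^p$ if $p<1$. ∎

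## 5. Proof of Theorem 3

### Sufficiency

We work in the doubling case, and may take $\omega(s)=(\log(e/s))^{-1/2}$ in (H$_\omega$). For this modulus $\int_0^1\omega(s)^2ds/s=\infty$, so summing (H$_\omega$) over scales does not suffice. The semigroup law supplies the missing decay.

**Lemma 5.1.** *For all $x\ne x'$,*
$$\int_{d(x,x')}^\infty\|p_{s^2}(x,\cdot)-p_{s^2}(x',\cdot)\|_{L^1}^2\frac{ds}s\le C .$$

*Proof.* For a complex measure $\nu$, let $\nu T_t$ be the measure with density $\int p_t(z,\cdot)\,d\nu(z)$. By (H2) and (H$_\omega$), the function $z\mapsto\int p_t(z,y)g(y)\,d\mu(y)$ is continuous for $g\in L^2$. Hence the semigroup law $\nu T_{t+s}=(\nu T_t)T_s$ also holds for point masses.

Let $M\ge2$ be a constant to be chosen. Put
$$R_k=M^kd(x,x'),\qquad\|\nu\|_{(k)}=\int\Big(1+\frac{d(x,z)}{R_k}\Big)d|\nu|(z),\qquad U_k=T_{R_{k+1}^2-R_k^2}.$$
These norms decrease with $k$. By (H2) there is $C_2\ge1$, independent of $M$, such that
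$$\|\nu T_t\|_{(k)}\le C_2\|\nu\|_{(k)}\qquad(0<t\le R_k^2). \tag{5.1}$$

We claim that $U_k$ is close to a rank-one map:
$$\|\nu U_k-\nu(X)\,\delta_xU_k\|_{(k+1)}\le\varepsilon\|\nu\|_{(k)}, \tag{5.2}$$
where $\varepsilon=\varepsilon(M)\to0$ as $M\to\infty$. It suffices to check this for $\nu=\delta_z$.

- If $d(x,z)<R_{k+1}/\sqrt M$, the geometric mean of the bounds (H2) and (H$_\omega$) shows that the left side is at most $C\omega(\sqrt{2/M})^{1/2}$.
- Otherwise, (5.1) bounds the left side by $C_2(2+d(x,z)/R_{k+1})\le3C_2M^{-1/2}\|\delta_z\|_{(k)}$.

This proves (5.2). Put $c_*=1/(8C_2^2)$, and fix $M$ so that $\varepsilon\le c_*/(4C_2)$.

Let $e_k=\delta_xT_{R_k^2}$ and $a_k=(\delta_x-\delta_{x'})T_{R_k^2}$. Then
$$e_{k+1}=e_kU_k,\qquad a_{k+1}=a_kU_k,\qquad\|e_k\|_{(k)}\le C_2,\qquad\|a_k\|_{(k)}\le3C_2 .$$
By (5.1) it is enough to prove $\sum_k\|a_k\|_{(k)}^2\le C$. Let $J\in\{0,1,\dots,\infty\}$ be the first index with $|e_J(X)|<c_*$.

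*The range $k<J$.* Write $a_k=\lambda_ke_k+z_k$, where $\lambda_k=a_k(X)/e_k(X)$, so that $z_k(X)=0$. By (5.2), $\|z_kU_k\|_{(k+1)}\le\varepsilon\|z_k\|_{(k)}$.

If $k+1<J$, the identity $a_{k+1}=\lambda_ke_{k+1}+z_kU_k$ gives
$$|\lambda_{k+1}-\lambda_k|\le\frac\varepsilon{c_*}\|z_k\|_{(k)},\qquad
\|z_{k+1}\|_{(k+1)}\le\varepsilon\Big(1+\frac{C_2}{c_*}\Big)\|z_k\|_{(k)}\le\frac12\|z_k\|_{(k)} .$$
Thus $\|z_k\|_{(k)}+|\lambda_k-\lambda_j|\le C2^{-k}$ for $k\le j<J$.

On the ball $B_j=B(x,2C_2R_j/c_*)$ we have $|e_j|(B_j)\ge c_*/2$, because $|e_j(X)|\ge c_*$ and $\|e_j\|_{(j)}\le C_2$. By (H$_\omega$), $|a_j|(B_j)\le C\omega(M^{-j})$. Hence
$$|\lambda_j|\le C\big(\omega(M^{-j})+2^{-j}\big)\le C(j+1)^{-1/2}.$$
Take $j=J-1$, or let $j\to\infty$ if $J=\infty$. We get $\|a_k\|_{(k)}\le C(2^{-k}+J^{-1/2})$ for $k<J$, where the second term is absent if $J=\infty$. The squares of these bounds sum over $k<J$ to at most $C$.

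*The range $k\ge J$, when $J<\infty$.* By (5.2), $\|e_{J+1}\|_{(J+1)}\le C_2(c_*+\varepsilon)$. For $k\ge J+1$ we have $\delta_xU_k=e_{J+1}T_t$ for some $0<t\le R_{k+1}^2$. So
$$\|\delta_xU_k\|_{(k+1)}\le C_2^2(c_*+\varepsilon)\le\tfrac14 .$$
Now (5.2) gives $\|a_{k+1}\|_{(k+1)}\le\frac12\|a_k\|_{(k)}$ for $k\ge J+1$. Hence $\sum_{k\ge J}\|a_k\|_{(k)}^2\le C$. ∎

**Proof of Theorem 3(a).** By Lemma 3.2 it suffices to prove the estimate, at every aperture, with $A_\alpha$ in place of $S_\alpha$. Let $B$ have radius $r$, and suppose $A_\alpha f\le\sigma$ a.e. on $B$.

Take $\beta=\alpha/2$ and $R=2r\max(1,1/\beta)$. Apply Corollary 4.1 to $R/r$ times the function (4.1). This gives
$$\int_B\exp(c|f-u_R|^2/\sigma^2)\,d\mu\le C\mu(B).$$
In particular, the mean of $|f-u_R|$ over $B$ is at most $C\sigma$. It therefore suffices to show that the essential oscillation of $u_R$ on $B$ is at most $C\sigma$.

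We use the notation of Section 3. Fix $x\in B$ with $A_\alpha f(x)\le\sigma$. Then $B\subset B(x,\beta s)$ for $s\ge R$, and Lemma 3.2 gives
$$b(R)^2+\int_0^\infty b(s)^2\frac{ds}s\le C\sigma^2 .$$
By (3.6), $|Y_R|\le C\sigma$ a.e. on $B$. Since $\Pi=0$, (3.5) gives $\tilde u_R=I_F(R,\infty)$.

For $s\ge R$ put $g_s=((1+z^2)\psi)(s\sqrt L)\big(F_s1_{B(x,(\beta+\delta)s)}\big)$. By (3.4), $\|g_s\|_\infty\le Cb(s)$. By finite propagation, on $B$ we have
$$\Psi_sF_s=(1+s^2L)^{-1}g_s=\int_0^\infty e^{-\theta}e^{-\theta s^2L}g_s\,d\theta .$$
So for a.e. $y,y'\in B$,
$$|\tilde u_R(y)-\tilde u_R(y')|\le C\int_0^\infty e^{-\theta}\int_R^\infty b(s)\,\|p_{\theta s^2}(y,\cdot)-p_{\theta s^2}(y',\cdot)\|_{L^1}\frac{ds}s\,d\theta .$$
The $L^1$ norms here are uniformly bounded, and $d(y,y')\le R$. By Cauchy–Schwarz and Lemma 5.1, the inner integral is at most $C\sigma(1+\log_+(1/\theta))^{1/2}$. Integrating in $\theta$ completes the proof. ∎

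### Necessity

**Proof of Theorem 3(b).** Extend $\omega$ by $1$ on $[1,\infty)$; it remains concave. Choose $r_j\in(0,1/2]$ with $\omega(r_j)^2\log(1/r_j)\to\infty$. Put
$$\vartheta(x)=\sup_{j\ge1}\ \omega(r_j)\big(1-|x-j|/r_j\big)_+ .$$
By concavity and monotonicity, $|\vartheta(x)-\vartheta(x')|\le\omega(|x-x'|)$.

Let $L_0=1-d^2/dx^2$ and $L=e^{i\vartheta}L_0e^{-i\vartheta}$. The heat kernel of $L$ is
$$p_t(x,y)=e^{i\vartheta(x)-i\vartheta(y)}\,e^{-t}(4\pi t)^{-1/2}e^{-|x-y|^2/4t},$$
so (H1) and (H2) hold. If $s=|x-x'|/\sqrt t\le1$, then
$$|p_t(x,y)-p_t(x',y)|\le Ct^{-1/2}\big(s+e^{-t}\omega(s\sqrt t)\big)\le Ct^{-1/2}\omega(s),$$
because $s\le\omega(s)$ and $\omega(s\sqrt t)\le(1+\sqrt t)\omega(s)$. Thus (H$_\omega$) holds.

Take $\zeta$ with $\hat\zeta\in C_c^\infty(1,2)$ and $\zeta(0)=1$. With $k=\lfloor\log_2(1/r_j)\rfloor$, set
$$g_j(x)=k^{-1/2}\sum_{l=1}^k\zeta(2^l(x-j)),\qquad f_j=e^{i\vartheta}g_j .$$
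Fourier inversion gives
$$\|t^2Le^{-t\sqrt L}f_j\|_\infty=\|t^2L_0e^{-t\sqrt{L_0}}g_j\|_\infty\le Ck^{-1/2}\sum_{l=1}^k(2^lt)^2e^{-2^lt}.$$
The last sum is bounded uniformly in $t$ and $k$, and its integral against $dt/t$ equals $k$. Hence $\|S_\alpha f_j\|_\infty\le C_\alpha$.

On $B_j=(j-r_j,j+r_j)$ we have $|g_j-\sqrt k|\le C$, since $g_j(j)=\sqrt k$ and $|g_j'|\le C2^k$. On the same interval $\vartheta$ is uniformly distributed over $[0,\omega(r_j)]\subset[0,1]$. Consequently
$$\frac1{|B_j|}\int_{B_j}|f_j-(f_j)_{B_j}|\,dx\ge c\sqrt k\,\omega(r_j)-C\longrightarrow\infty .\qquad∎$$
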